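# Sharp stability bounds for a $Q$-ball in arbitrary space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a virial inequality for $Q$-balls which holds for any single-field potential in $D\ge2$ spatial dimensions, and show that its constant is optimal. It gives the largest frequency up to which absolute stability holds independently of the model. For bistable potentials we also solve the limit $D\to\infty$ without a thin or thick wall approximation, and prove classical stability at every frequency when $D$ is large.

## 1 Introduction

$Q$-balls are non-topological solitons held together by a global U(1) charge [1, 2]. They exist when their internal frequency $\omega$ lies between a lower limit $\omega_-$ and the particle mass $m$. A $Q$-ball of energy $E_Q$ is *absolutely stable* if $E_Q<mQ$, while its *classical stability* is governed by the sign of $dQ/d\omega$ [2, 3].

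Following Gleiser and Thorarinson [4], Tsumagari, Copeland and Saffin [5] studied these conditions in $D$ dimensions. They estimated the threshold $\omega_a$ for absolute stability from the characteristic slope $E_Q/\omega Q$, which we parametrise by a number $\theta$:
$$
\frac{E_Q}{\omega Q}=1+\frac{\theta}{D-1}\Big(1-\frac{\omega_-^2}{\omega^2}\Big).\tag{1}
$$
The virial theorem gives $0<\theta\le (D-1)/(D-2)$, with no upper bound for $D=2$. For $\omega_-=0$ the upper end is the surface-dominated regime of [5], where $\omega_a\simeq m(D-2)/(D-1)$. The principal estimate of $\omega_a$ in [5] assumes that the thin wall value $\theta=1/2$ persists up to the threshold.

Later work has refined the thin wall approximation [6, 7]. The closest to ours is by Aiello and Heeck [8], who obtained its first correction for general $D$ in a family of polynomial potentials. Higher orders are known for the related bounce problem [9]. Rigorous results include lower bounds on the bounce action [10], and uniqueness, non-degeneracy and endpoint asymptotics for potentials with two nonlinear powers [11]. For those potentials the shape of the curve $\omega\mapsto Q/\omega$ has recently been determined when the attractive power in the potential is below or close to $2+4/D$ [12, 13]. To our knowledge, neither the possible range of $\theta$ nor the large $D$ behaviour in a fixed potential has been established.

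We settle both questions. First, every $Q$-ball in $D\ge2$ has $\theta<1$. Hence it is absolutely stable whenever
$$
\omega\le\omega_*\equiv\frac{(D-1)m+\sqrt{(D-1)^2m^2+4D\omega_-^2}}{2D}.\tag{2}
$$
Both bounds are optimal for every $D$, $m$ and $\omega_-$.

Second, we find the exact large $D$ asymptotics of the action, charge and energy. For the sextic potential they give
$$
1-\frac{\omega_a}{m}=\frac{2}{3D}\Big(1-\frac{\omega_-^2}{m^2}\Big)+o(1/D),\tag{3}
$$
whereas the thin wall estimate has $1/2$ in place of $2/3$. We also show that the classically unstable thick wall branch, seen in [5] for $D=3,4,5$, disappears at large $D$.

Section 2 fixes the notation. Section 3 proves the virial inequality and its optimality, and section 4 treats large $D$. In section 5 we evaluate the results for polynomial potentials, and section 6 concludes.

## 2 $Q$-ball in $D$ dimensions

### 2.1 Ansatz and equation

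We take $\mathcal L=-\frac12\partial_\mu\phi^\dagger\partial^\mu\phi-U(|\phi|)$. A potential is *admissible* if it is an even $C^2$ function with
$$
U(0)=0,\qquad U''(0)=m^2,\qquad 0\le\omega_-^2\equiv\inf_{\sigma>0}\frac{2U}{\sigma^2}<m^2 .
$$
We write
$$
\nu=D-1,\quad \kappa^2=\omega^2-\omega_-^2,\quad m_\omega^2=m^2-\omega^2,\quad M^2=m^2-\omega_-^2,
$$
$$
U_\omega=U-\tfrac12\omega^2\sigma^2=W-\tfrac12\kappa^2\sigma^2,\qquad W\equiv U_{\omega_-}\ge0 .
$$
A $Q$-ball of frequency $\omega\in(\omega_-,m)$ is a field $\phi=\sigma(r)e^{i\omega x^0}$ with a positive decreasing profile satisfying
$$
\sigma''+\frac{\nu}{r}\sigma'=U_\omega'(\sigma),\qquad\sigma'(0)=0,\qquad\sigma(\infty)=0.\tag{4}
$$
Since $m_\omega>0$, both $\sigma$ and $v\equiv-\sigma'$ decay exponentially. We set $\sigma_0=\sigma(0)$ and
$$
I=\int\sigma^2d^Dx,\quad Q=\omega I,\quad S_\omega=\int\big(\tfrac12v^2+U_\omega\big)d^Dx,\quad E_Q=\omega Q+S_\omega .
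$$

### 2.2 Two kinds of stability

By (1), the absolute stability condition is
$$
\frac{E_Q}{Q}=\omega+\frac{\theta\kappa^2}{\nu\omega}<m.\tag{5}
$$

For classical stability, let $L=-\nabla^2+U_\omega''(\sigma)$ act on radial functions. Its essential spectrum is $[m_\omega^2,\infty)$. Differentiating (4) gives
$$
Lv=-\nu v/r^2,\tag{6}
$$
so $L$ has a negative eigenvalue. If $L$ is invertible, the solution lies on a local branch with $\partial_\omega\sigma=2\omega L^{-1}\sigma$, and
$$
\frac{dQ}{d\omega}=I+4\omega^2\langle\sigma,L^{-1}\sigma\rangle.\tag{7}
$$
We use the standard criterion [2, 3]: the $Q$-ball is classically stable if $L$ is invertible, has exactly one negative eigenvalue, and $dQ/d\omega<0$.

### 2.3 Virial theorem

The radial pressure $P=\frac12v^2-U_\omega$ obeys
$$
P'=-\nu v^2/r,\qquad P(\infty)=0.\tag{8}
$$
Thus $P>0$, and in particular $U_\omega(\sigma_0)<0$. Integration by parts gives $\int P\,d^Dx=(\nu/D)\int v^2d^Dx$. Since $S_\omega=\int(v^2-P)\,d^Dx$, we find
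$$
S_\omega=\frac1D\int v^2d^Dx,\qquad -2\int U_\omega\, d^Dx=(D-2)S_\omega,\qquad
\theta=\frac{\nu S_\omega}{\kappa^2I}=\frac{\int P\,d^Dx}{\kappa^2I}.\tag{9}
$$
The usual bound $\theta\le\nu/(D-2)$ uses only the fact that $W$ has a non-negative integral. We now use $W\ge0$ at each radius.

## 3 Sharp virial inequality

### 3.1 The inequality for $D\ge2$

**Theorem 1.** *For $D\ge2$, every $Q$-ball of an admissible potential has $0<\theta<1$. In particular, $E_Q<mQ$ if $\omega\le\omega_*$.*

*Proof.* Positivity follows from (9). For the upper bound, rescale $r$ so that $\kappa=1$. We must show that
$$
\int_0^\infty(\sigma^2-P)\,r^\nu dr>0,\qquad\text{given}\qquad 2W=v^2+\sigma^2-2P\ge0.\tag{10}
$$

Put $k=\nu/r$, and let $a_0=\sqrt{1+k^2}-k$ be the positive root of $a^2+2ka-1=0$. Define locally Lipschitz functions $a>0$, $Z\ge0$ and $G$ on $r>0$ by
$$
a^2=\max\Big\{a_0^2,\ \frac{2P}{\sigma^2}-1\Big\},\qquad Z=(1+a^2)\sigma^2-2P,
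$$
$$
G=\frac Pa+\frac{a^2-1}{2a}\sigma^2=a\sigma^2-\frac{Z}{2a}.
$$
By (8), almost everywhere,
$$
G'=\frac{Za'}{2a^2}-\frac{kv^2}{a}+\frac{1-a^2}{a}\sigma v .
$$
Combining this with $2(\sigma^2-P)=(1-a^2)\sigma^2+Z$ gives the identity
$$
\begin{aligned}
2(\sigma^2-P)-r^{-\nu}(r^\nu G)'={}&Z\Big[1+\frac{k-a'/a}{2a}\Big]+\frac ka(v-a\sigma)^2\\
&+\frac\sigma a(v-a\sigma)(a^2+2ka-1).
\end{aligned}\tag{11}
$$

Each term on the right is non-negative.

* On the open set where $Z>0$ we have $a=a_0$, and $a_0'/a_0=k^2/(\nu\sqrt{1+k^2})<k$ because $\nu\ge1$. So the first term is at least $Z$.
* The second term is a positive multiple of a square.
* The third term vanishes where $a=a_0$. Where $a>a_0$, its last factor is positive, and $a^2\sigma^2=2P-\sigma^2\le v^2$ because $W\ge0$.

If the right side vanished almost everywhere, then $Z=0$ and $v=a\sigma$, so $W(\sigma(r))\equiv0$. This is impossible, since $W\simeq\frac12M^2\sigma^2$ for small $\sigma$.

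Now multiply (11) by $r^\nu$ and integrate. As $r\to0$, $a$ is bounded and $r^\nu G\le r^\nu a\sigma^2\to0$. As $r\to\infty$, positivity of $P$ gives $r^\nu G\ge-r^\nu\sigma^2/2a_0\to0$. The boundary contribution is therefore non-negative, which proves (10).

Finally, $\omega+\kappa^2/\nu\omega$ increases with $\omega$ and equals $m$ at $\omega_*$. The last claim follows from (5). ∎

**Consequences.** Let $\mathcal S=\frac12\int v^2d^Dx=DS_\omega/2$ and $\mathcal U=\int U\,d^Dx$ be the surface and potential energies. Then
$$
\mathcal U\ge\int W d^Dx=S_\omega-\mathcal S+\tfrac12\kappa^2I>\tfrac12S_\omega=\mathcal S/D .
$$
So the limit $\mathcal U/\mathcal S\to0$, one of the three regimes considered in [5], does not occur at any fixed $D$.

Also, $dE_Q=\omega\,dQ$ along a branch of solutions. The local scaling exponent therefore satisfies
$$
\frac{D-1}{D}<\frac{d\ln E_Q}{d\ln Q}<1 .
$$

### 3.2 Potentials which saturate the inequality

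Equality in (11) would require $W=0$ along the profile. This suggests a field which is free inside the ball and is confined by a high barrier at small $\sigma$. For $\lambda\ge6M$ we take the admissible potentials
$$
U=\tfrac12\omega_-^2\sigma^2+W,\qquad W=\tfrac12\sigma^2(M^2+\lambda^2\sigma^2)(1-\sigma^2)_+^3,\tag{12}
$$
where $y_+=\max(y,0)$. Here $U_\omega''(0)>0$, $U_\omega(1)<0$, and $U_\omega'$ grows linearly. These conditions guarantee a $Q$-ball at each $\omega\in(\omega_-,m)$, by [15] for $D\ge3$ and [16] for $D=2$.

**Theorem 2.** *Fix $D\ge2$, $m$ and $\omega_-$. As $\lambda\to\infty$, $\theta\to1$ uniformly over all $Q$-balls of (12) with $\omega$ in a compact subset of $(\omega_-,m)$. Hence, given a compact subset of $(\omega_*,m)$, all $Q$-balls with frequencies in it have $E_Q>mQ$ once $\lambda$ is large.*

*Proof.* For $\sigma\le2/3$ we have $(1-\sigma^2)^3\ge\max(1-3\sigma^2,1/6)$, so
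$$
2U_\omega\ge m_\omega^2\sigma^2+\lambda^2\sigma^4/12.\tag{13}
$$
Thus $\sigma_0>2/3$. Define $R_1$ by $\sigma(R_1)=2/3$.

For $2/3\le\sigma<1$ we have $W'/W\le4/\sigma-6\sigma/(1-\sigma^2)<0$, and $W=0$ for $\sigma\ge1$. Hence $-\nabla^2\sigma\ge\kappa^2\sigma$ on $r<R_1$. Let $\psi$ be the regular radial solution of $-\nabla^2\psi=\kappa^2\psi$ with $\psi(0)=1$, and let $R_0$ be its first zero. Sturm comparison gives $R_1\le R_0$.

For $r>R_1$, we combine $v^2>2U_\omega$ with (13). This gives $v\ge m_\omega\sigma$. It also gives $v\ge\lambda/32$ while $1/3\le\sigma\le2/3$, so this range is crossed before $r=R_0+11/\lambda$. By (8),
$$
\tfrac12\kappa^2\sigma_0^2\ge P(0)=\nu\int_0^\infty\frac{v^2}{r}dr\ge\frac{\nu\lambda}{96(R_0+11/\lambda)}\longrightarrow\infty .
$$

Where $\sigma>1$, we have exactly $\sigma=\sigma_0\psi$ and $P=\frac12\sigma_0^2(\psi'^2+\kappa^2\psi^2)$. This region is a ball whose radius tends to $R_0$. Elsewhere $P>0$ and $\sigma\le\min(1,e^{-m_\omega(r-R_0)})$, so the remaining contribution to $I$ is bounded. Therefore
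$$
\liminf_{\lambda\to\infty}\theta\ge\frac{\int_{r<R_0}(\psi'^2+\kappa^2\psi^2)\,d^Dx}{2\kappa^2\int_{r<R_0}\psi^2d^Dx}=1 .
$$
All the estimates are uniform on compact sets of frequencies. Theorem 1 and (5) complete the proof. ∎

Any other value $\theta_0\in(0,1)$ can also be approached at the same $D,m,\omega_-,\omega$. Use (12) with $\omega_-^2$ replaced by $\omega^2-\theta_0\kappa^2$, and choose a $Q$-ball. Then lower $U$ at fields beyond $\sigma_0$ until $\inf 2U/\sigma^2=\omega_-^2$. The profile is unchanged, and (9) gives $\theta\to\theta_0$ as $\lambda\to\infty$. The closure of the set of possible values of $\theta$ is therefore exactly $[0,1]$.

## 4 Large $D$ limit

### 4.1 Bistable potentials and fronts

We call an admissible potential *bistable* if:

1. $U''(\sigma)=m^2+O(\sigma^\alpha)$ as $\sigma\to0^+$, for some $\alpha>0$.
2. $U'(\sigma)>m^2\sigma$ for all $\sigma\ge\Lambda$, for some $\Lambda>0$.
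3. For each $\omega\in[\omega_-,m]$, $U_\omega$ has exactly one critical point $\sigma_+>0$ with $U_\omega(\sigma_+)\le0$, and $U_\omega''(\sigma_+)>0$.

The function $\sigma_+(\omega)$ is continuous by the implicit function theorem. Every $Q$-ball has $U_\omega(\sigma_0)<0$ and $U_\omega'(\sigma_0)\le0$. The first critical point at or above $\sigma_0$ must then be $\sigma_+$, so $\sigma_0\le\sigma_+<\Lambda$.

For $D\ge3$, a *ground state* is a $Q$-ball which maximises
$$
-\int U_\omega(\varphi)\,d^Dx\Big/\Big(\int|\nabla\varphi|^2d^Dx\Big)^{D/(D-2)}\tag{14}
$$
over bounded real $\varphi\in H^1$, $\varphi\neq0$. Ground states exist at every $\omega\in(\omega_-,m)$ and are the solutions of least action [14, 15].

At large $D$ the friction $\nu/r$ is nearly constant across the wall. We therefore define a *front* to be a pair $(c,f)$ with $c>0$, $f'<0$ and
$$
f''+cf'=U_\omega'(f),\qquad (f,f')(-\infty)=(\sigma_+,0),\qquad f,f'=O(e^{-cx})\ \text{ as }x\to\infty.\tag{15}
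$$
These are the travelling waves of reaction-diffusion theory [17]. Their weighted variational principle, which we rederive in (22), is also known [18]. Our task is to connect them rigorously to $Q$-balls.

**Theorem 3.** *Let $U$ be bistable. For each $\omega\in(\omega_-,m]$ there is exactly one front up to translation. Fix its position by $\int xf'^2e^{cx}dx=0$, and set*
$$
\tau=\int f'^2e^{cx}dx,\qquad\theta_\infty(\omega)=\frac{\int f'^2e^{cx}dx}{\kappa^2\int f^2e^{cx}dx}.\tag{16}
$$

*(a) Fix $\omega_1\in(\omega_-,m)$. As $D\to\infty$, uniformly over ground states with $\omega_1\le\omega<m$,*
$$
S_\omega=\frac{\Omega_{D-1}}{D}\Big(\frac{D-1}{c}\Big)^{D-1}\tau\,\big(1+o(1)\big),\qquad\theta=\theta_\infty(\omega)+o(1),\tag{17}
$$
*where $\Omega_{D-1}$ is the area of the unit sphere.*

*(b) Along any sequence of ground states with $E_Q=mQ$ and $D\to\infty$,*
$$
D\Big(1-\frac\omega m\Big)\longrightarrow\theta_\infty(m)\Big(1-\frac{\omega_-^2}{m^2}\Big).\tag{18}
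$$

*(c) There is a $D_0(U)$ such that, for $D\ge D_0$, every ground state at every $\omega\in(\omega_-,m)$ is classically stable.*

The charge and energy follow from (17) through $Q=\nu\omega S_\omega/\kappa^2\theta$ and (1). In the proofs, $C$ and $\delta$ denote positive constants independent of $D$ and $\omega$.

### 4.2 Profile, action and characteristic slope

**Harmonic coordinate.** Put $\epsilon=2/(D-2)$, $t=(\rho/r)^{D-2}$ and $u(t)=\sigma(r)$. With a dot denoting $d/dt$, define
$$
\|u\|^2=\int_0^\infty\dot u^2dt,\qquad J_\epsilon(u)=-2\int_0^\infty U_\omega(u)\,t^{-2-\epsilon}dt .
$$
Choose $\rho$ so that $\|u\|=1$, and let $\mu=(D-2)^2/\rho^2$. Equations (4) and (9) become
$$
\mu\ddot u=U_\omega'(u)\,t^{-2-\epsilon},\qquad J_\epsilon(u)=\frac{\mu}{1+\epsilon},\tag{19}
$$
$$
S_\omega=\frac{\Omega_{D-1}}{D}(D-2)^{D-1}\mu^{-1/\epsilon},\qquad
\theta=\frac{(D-1)\,\mu}{D\kappa^2\int u^2t^{-2-\epsilon}dt}.\tag{20}
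$$
For $\epsilon<1$, maximality in (14) gives $J_\epsilon(u)\ge J_\epsilon(w)$ for every bounded Lipschitz $w$ with $w(0)=0$ and $\|w\|=1$.

**Uniform estimates.** Let $\omega\ge\omega_1$. We may take $\alpha<1$ irrational, and $D$ so large that $\epsilon\le\alpha/4$. Since $\omega\le m$, on $[0,\Lambda]$ we have
$$
-U_\omega''\le C\sigma^\alpha,\quad-U_\omega'\le C\sigma^{1+\alpha},\quad-U_\omega\le C\sigma^{2+\alpha},\quad|U_\omega|\le C\sigma^2 .
$$
The Cauchy–Schwarz inequality gives $u\le\min(\sqrt t,\Lambda)$. Hence $J_\epsilon(u)\le C$ and $\mu\le C$.

For a lower bound, put $\zeta=\sigma_+(\omega_1)$. Let $w$ vanish for $t\le T$, rise linearly to $\zeta$ on $[T,T+\zeta^2]$, and be constant afterwards. Then $\|w\|=1$, and at frequency $\omega_1$,
$$
J_0(w)\ge\frac{2|U_{\omega_1}(\zeta)|}{T+\zeta^2}-\frac C{T^2}>0
$$
for a fixed large $T$. As $J_\epsilon(w)$ increases with $\omega$ and is continuous in $\epsilon$, we obtain $\mu\ge\delta$ for large $D$.

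Since $\dot u(\infty)=0$, equation (19) now yields
$$
0\le\dot u(t)\le C\int_t^\infty u(s)^{1+\alpha}s^{-2-\epsilon}ds .
$$
For $t\ge1$ this is at most $C/t$. If $u\le Ct^\beta$ on $(0,1]$, with $\beta\ge\frac12$ and $\beta+\alpha/4\ne1$, it gives $\dot u\le C(1+t^{\beta+\alpha/4-1})$ there. Start from $\beta=\frac12$ and iterate. After finitely many steps,
$$
0\le\dot u\le\frac{C}{1+t},\qquad0\le u\le C\min(t,1).\tag{21}
$$

**Convergence to a front.** Take ground states with $D\to\infty$ and $\omega\to\omega_\infty\in[\omega_1,m]$. By (19) and (21), a subsequence has $\mu\to c^2>0$ and $u\to\bar u$ in $C^1_{\rm loc}(0,\infty)$. Dominated convergence gives $\|\bar u\|=1$.

The function $f(x)=\bar u(e^{-cx})$ solves the equation in (15) at frequency $\omega_\infty$, and (21) gives the required decay. The function $-f'\ge0$ is a non-zero solution of a linear second-order equation, so $f'<0$. As $f'$ is integrable and $f''$ is bounded, $f'(-\infty)=0$ and $f(-\infty)$ is a critical point of $U_{\omega_\infty}$. Multiplying the equation by $f'$ and integrating gives
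$$
U_{\omega_\infty}(f(-\infty))=-c\int f'^2dx<0 .
$$
Hence $f(-\infty)=\sigma_+$. This proves that fronts exist.

**Uniqueness of the front.** Given a front, write $-f'=g(f)$ and $F(\sigma)=\int_0^\sigma g$. Equation (15) integrates to $2U_\omega=g^2-2cF$ on $[0,\sigma_+]$. Let $w$ be Lipschitz, with $w(0)=0$, $0\le w\le\sigma_+$ and $\|w\|<\infty$, and put $h(x)=w(e^{-cx})$. Integration by parts gives
$$
c^2\|w\|^2-J_0(w)=c\int\big(h'^2+2U_\omega(h)\big)e^{cx}dx=c\int\big(h'+g(h)\big)^2e^{cx}dx\ge0.\tag{22}
$$
The boundary term $F(w)/t$ vanishes at both ends. Equality holds for $h=f$.

If $(c_2,f_2)$ is another front, then $w(t)=f_2(-c_2^{-1}\ln t)$ satisfies $J_0(w)=c_2^2\|w\|^2$. So (22) gives $c_2\le c$, and by symmetry $c_2=c$. Then $f_2'=-g(f_2)$, so $f_2$ is a translate of $f$.

Let $u_\omega$ be the front in the variable $t$, translated so that $\|u_\omega\|=1$. As a limit of ground states, it satisfies (21) and has $\delta\le c^2\le C$. The same compactness argument, together with uniqueness, shows that $c$ and $u_\omega$ are continuous in $\omega\in[\omega_1,m]$. It is therefore enough to prove (17) along sequences with $\omega\to\omega_\infty$. Along these, both $u$ and $u_\omega$ tend to $\bar u=u_{\omega_\infty}$.

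**The slope.** Dominated convergence in (20) gives $\theta\to c^2/(\kappa^2\int\bar u^2t^{-2}dt)$. Here
$$
\int f'^2e^{cx}dx=c\|\bar u\|^2=c,\qquad\int\bar u^2t^{-2}dt=c\int f^2e^{cx}dx ,
$$
so the limit is $\theta_\infty$.

If $E_Q=mQ$, Theorem 1 forces $\omega>\omega_*$, and $\omega_*\to m$. Equation (5) gives $\nu(1-\omega/m)=\theta\kappa^2/m\omega$, and (b) follows.

**The action.** Use maximality of $u$ on one side and (22) on the other:
$$
J_\epsilon(u_\omega)-J_0(u_\omega)\le\frac{\mu}{1+\epsilon}-c(\omega)^2\le J_\epsilon(u)-J_0(u).
$$
Divide by $\epsilon$. By (21) and dominated convergence, both outer expressions tend to
$$
2\int U_{\omega_\infty}(\bar u)\,t^{-2}\ln t\,dt=c^2Y,\qquad Y\equiv-2\int xU_{\omega_\infty}(f)e^{cx}dx .
$$
Hence $\mu^{-1/\epsilon}=c(\omega)^{2-D}e^{-1-Y}(1+o(1))$.

To evaluate $Y$, put $P=\frac12f'^2-U_{\omega_\infty}(f)$, so that $P'=-cf'^2$. Then
$$
\int Pe^{cx}dx=\int f'^2e^{cx}dx=c,\qquad-2U_{\omega_\infty}e^{cx}=f'^2e^{cx}+\tfrac2c(Pe^{cx})'.
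$$
Therefore $Y=c\bar x-2$, where $\bar x$ is the mean of $x$ with weight $f'^2e^{cx}$. Moving the origin to $\bar x$ shows that $\tau=ce^{-c\bar x}=ce^{-2-Y}$. Substituting into (20), with $(D-2)^{D-1}\sim e^{-1}(D-1)^{D-1}$, completes the proof of (a).

### 4.3 Classical stability

If (c) failed, there would be a sequence of ground states violating it, with $D\to\infty$ and $\omega\to\omega_\infty\in[\omega_-,m]$. We exclude two cases in turn, passing to subsequences when needed.

**Away from the thin wall limit, $\omega_\infty>\omega_-$.** We claim that eventually
$$
\mathcal B(\varphi)\equiv\langle\varphi,L\varphi\rangle+4\omega^2\langle\sigma,\varphi\rangle^2/I>0\tag{23}
$$
for all non-zero radial $\varphi\in H^1$. In the variable $t$, $\mathcal B$ is a positive multiple of
$$
\mu\|\varphi\|^2+\int U_\omega''(u)\varphi^2t^{-2-\epsilon}dt+4\omega^2\frac{\big(\int u\varphi\,t^{-2-\epsilon}dt\big)^2}{\int u^2t^{-2-\epsilon}dt}.
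$$
Suppose this is non-positive along a sequence with $\|\varphi\|=1$. Then $|\varphi|\le\sqrt t$, and $\varphi\to\bar\varphi$ locally uniformly, with $\|\bar\varphi\|\le1$.

The negative part of $U_\omega''(u)$ is at most $Ct^\alpha$. It also vanishes beyond a fixed value of $t$, because $u$ is increasing, $u\le\sigma_+$ and $U_\omega''(\sigma_+)>0$. Apply Fatou's lemma to the positive part and dominated convergence to the other integrals. This gives
$$
c^2+\int U_{\omega_\infty}''(\bar u)\bar\varphi^2t^{-2}dt+4\omega_\infty^2\frac{\big(\int\bar u\bar\varphi\,t^{-2}dt\big)^2}{\int\bar u^2t^{-2}dt}\le0.\tag{24}
$$
In particular $\bar\varphi\ne0$.

The positive function $h=t\,d\bar u/dt$ solves $c^2\ddot h=U_{\omega_\infty}''(\bar u)t^{-2}h$. Consequently
$$
c^2\|\bar\varphi\|^2+\int U_{\omega_\infty}''(\bar u)\bar\varphi^2t^{-2}dt\ge c^2\int h^2\Big[\frac{d}{dt}\frac{\bar\varphi}{h}\Big]^2dt .
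$$
For compactly supported functions this is an identity. The inequality extends to $\bar\varphi$ by density, Hardy's inequality and Fatou's lemma. Together with (24), it forces $\bar\varphi$ to be a non-zero multiple of $h$. The last term of (24) is then strictly positive, a contradiction. This proves (23).

Thus $L$ is positive on $\sigma^\perp$. By (6), it has exactly one negative eigenvalue and no kernel. Put $\chi=L^{-1}\sigma$ and $N=\langle\sigma,\chi\rangle$. Then
$$
0<\mathcal B(\chi)=N(I+4\omega^2N)/I .
$$
If $N>0$, the $L$-orthogonal splitting $\mathbb R\chi\oplus\sigma^\perp$ would make $L$ positive. Hence $N<0$, and (7) gives $dQ/d\omega<0$.

**The thin wall limit, $\omega_\infty=\omega_-$.** Let $\bar\sigma=\sigma_+(\omega_-)$, which is the only zero of $W/\sigma^2$. Since $W(\sigma_0)<\frac12\kappa^2\sigma_0^2$, we have $\sigma_0\to\bar\sigma$. Define $R$ by $\sigma(R)=\bar\sigma/2$, and set $x=r-R$.

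From $0<P\le\frac12\kappa^2\Lambda^2$ we obtain $v=\sqrt{2W(\sigma)}+o(1)$ uniformly. The range $[\bar\sigma/4,\bar\sigma/2]$ is therefore crossed with $v\ge\delta$, within a bounded distance of $R$. Equation (8) gives $\kappa^2\ge\delta\nu/(R+C)$, so
$$
R\ge\delta\nu/\kappa^2,\qquad\nu/R\to0.\tag{25}
$$
It follows that $\sigma(R+x)$ converges in $C^1_{\rm loc}$ to the kink $f_0$, with $f_0'=-\sqrt{2W(f_0)}$.

We now compute $I$ and all inner products with the measure $(r/R)^\nu dr$, which does not affect the sign of (7). The weight tends to one locally and is at most $e^{\nu x/R}$. For $x>0$ we have $v^2>2U_\omega\ge\delta\sigma^2$, so $\sigma$ decays at a uniform exponential rate. Also $v$ is bounded and $\int v\,dr\le\Lambda$. Splitting the integrals at $R$, we find for $\nu\ge4$
$$
I\le CR/\nu,\qquad\langle v/r^2,v/r^2\rangle\le C/R^4.\tag{26}
$$

There are fixed $X,\delta_0>0$ such that $U_\omega''(\sigma)\ge\delta_0$ for $|x|\ge X$. Consider normalised eigenfunctions of $L$ whose eigenvalues have $\limsup\le0$. They are bounded in $H^1_{\rm loc}$, and have a local limit $e_0$ with $\int e_0^2dx\le1$. Fatou's lemma gives
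$$
\int\big(e_0'^2+W''(f_0)e_0^2\big)dx-\delta_0\int e_0^2dx\le-\delta_0 .
$$
The operator $-\partial_x^2+W''(f_0)$ is non-negative, with kernel spanned by the nodeless function $f_0'$. So $e_0$ has unit norm and is proportional to $f_0'$.

No norm is lost in this limit, so there cannot be two mutually orthogonal sequences of this kind. Since $m_\omega^2\to M^2>0$, it follows that $L$ has one negative eigenvalue $\lambda_1$, and that the rest of its spectrum lies above some $\delta>0$.

Let $e_1>0$ be the normalised eigenfunction for $\lambda_1$. Local convergence gives $\langle e_1,v\rangle\ge\delta$ and $\langle e_1,\sigma\rangle\ge\delta$. By (6) and (26),
$$
|\lambda_1|=\nu\,\frac{\langle e_1,v/r^2\rangle}{\langle e_1,v\rangle}\le\frac{C\nu}{R^2}.
$$
The spectral decomposition of $L$ now gives
$$
I+4\omega^2\langle\sigma,L^{-1}\sigma\rangle\le CI-\frac{\delta\omega^2}{|\lambda_1|}\le\frac R\nu\big(C-\delta\omega^2R\big).
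$$
This is eventually negative, since $\omega^2R\ge\kappa^2R\ge\delta\nu\to\infty$ by (25). This proves (c). ∎

## 5 Polynomial potentials

Consider
$$
U=\tfrac12m^2\sigma^2-A|\sigma|^n+B|\sigma|^p,\qquad2<n<p,\quad A,B>0,\quad U\ge0.\tag{27}
$$
These potentials are bistable, because $U'/\sigma$ first decreases and then increases without bound. At each frequency their $Q$-ball is unique, and it depends smoothly on $\omega$ [11]. It is therefore the ground state.

For large $D$, Theorem 3(c) gives
$$
\frac{d}{d\omega}\Big(\frac{E_Q}{Q}\Big)=-\frac{S_\omega}{Q^2}\frac{dQ}{d\omega}>0 .
$$
Theorem 1 gives $E_Q<mQ$ at $\omega_*$, while (5) and (17) give $E_Q>mQ$ for $\omega$ close to $m$. So for large $D$ there is exactly one threshold $\omega_a$, and it obeys (18).

**Closed forms for $p=2(n-1)$.** This is the family used in [5, 8]. Put $q=n-2$, $\bar\sigma^q=A/2B$ and $z=\kappa^2/M^2$, where $M^2=A^2/2B$. With $y=(\sigma/\bar\sigma)^q$,
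$$
U_\omega'=M^2\sigma\big[1-z-ny+(n-1)y^2\big].
$$
The larger root of the bracket is
$$
b=\frac{n+s}{2(n-1)},\qquad s=\sqrt{q^2+4(n-1)z}.
$$
The ansatz $f'=-Mf(b-y)$ solves (15) and gives the familiar generalised Huxley front,
$$
f=\bar\sigma\Big(\frac{b}{1+e^{qbMx}}\Big)^{1/q},\qquad c=Mn(b-1).
$$
The decay condition $Mb\ge c$ holds because $z\le1$.

The substitution $\eta=(1+e^{qbMx})^{-1}$ turns (16) into beta integrals. With $\gamma=n(b-1)/qb$ and the digamma function $\Psi$, the result is
$$
\theta_\infty=\frac{s}{s+q},\qquad
\tau=\frac{M\bar\sigma^2b^{n/q}}{q}\,\mathrm{Beta}\Big(\frac2q-\gamma,\,2+\gamma\Big)\,e^{-\gamma[\Psi(2+\gamma)-\Psi(2/q-\gamma)]}.\tag{28}
$$
As a check, expand the action in (17) for small $z$. It becomes the thin wall action multiplied by $1+[1+(q+1)D]z/q^2+O(z^2)$, in agreement with Eq. (47) of [8].

**Absolute stability.** The function $\theta_\infty$ rises from $1/2$ at $\omega_-$ to $n/[2(n-1)]$ at $m$. Therefore
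$$
1-\frac{\omega_a}{m}=\frac{n}{n-1}\cdot\frac1{2D}\Big(1-\frac{\omega_-^2}{m^2}\Big)+o(1/D).\tag{29}
$$
For $n=4$ this is (3). The thin wall formula of [5] misses the factor $n/(n-1)$. At large $D$ it therefore predicts absolute stability for some $Q$-balls which have $E_Q>mQ$. As $n\to2$ we have $\theta_\infty\to1$, so the bound of Theorem 1 is also approached within this family at large $D$.

The table compares (2) with the numerical thresholds published in [5] for $n=4$ and $m=1$.

| $D$ | $(D-2)/(D-1)$ | $\omega_*$, $\omega_-=0$ | $\omega_a$ [5], $\omega_-=0$ | $\omega_*$, $\omega_-=0.5$ | $\omega_a$ [5], $\omega_-=0.5$ |
|---|---|---|---|---|---|
| 3 | 0.500 | 0.667 | 0.82 | 0.774 | 0.87 |
| 4 | 0.667 | 0.750 | 0.86 | 0.826 | 0.89 |
| 5 | 0.750 | 0.800 | 0.882 | 0.858 | 0.910 |

For $\omega_-=0$ the published thresholds correspond to $\theta\approx0.44$, $0.49$ and $0.54$. The thin wall estimate is accurate in these dimensions because $\theta$ passes through $1/2$ there. Its limit at large $D$ is $2/3$.

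## 6 Conclusion

We have determined how far absolute stability can be decided from $D$, $m$ and $\omega_-$ alone. Every nodeless single-field $Q$-ball with $\omega\le\omega_*$ has $E_Q<mQ$. At each higher frequency there is a potential for which every such $Q$-ball has $E_Q>mQ$. The underlying inequality replaces the virial constant $1/(D-2)$ by the optimal $1/(D-1)$, and it also covers $D=2$.

For bistable potentials at large $D$, a one-dimensional front fixes the action, charge and absolute stability threshold of the ground states, and all ground states are classically stable. These results rest on compactness, so they give neither an explicit $D_0$ nor a rate of convergence. Finding the first dimension in which the sextic potential has no unstable branch would require further estimates.
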